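# A short proof of the flow theorem for SDEs with $L^2_tC^\alpha_x$ drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof that $dX=b_t(X)\,dt+dW$, with $b\in L^2_tC^\alpha_x$, generates a stochastic flow of $C^{1,\beta}$ diffeomorphisms for all $\beta<\alpha$, and that the flow is stable under perturbation of $b$. Bismut's formula bounds the mean of the Jacobian in terms of the Jacobian. A dyadic martingale argument bounds the Jacobian in terms of its mean. On short time intervals these two bounds close. No PDE, change of variables or Young integral is used.

## 1. The theorem

Fix $T>0$, $\alpha\in(0,1)$ and a $d$-dimensional Brownian motion $W$. For Borel drifts $b,\tilde b:[0,T]\times\mathbb R^d\to\mathbb R^d$ put
$$
h(t)=\sup_x|b_t(x)|+\sup_{x\ne y}\frac{|b_t(x)-b_t(y)|}{|x-y|^\alpha},\qquad \|b\|=\|h\|_{L^2(0,T)},
$$
$$
\varepsilon(b,\tilde b)=\int_0^T\sup_x|b_t(x)-\tilde b_t(x)|\,dt .
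$$
We study
$$
X_{s,t}(x)=x+\int_s^t b_r(X_{s,r}(x))\,dr+W_t-W_s,\qquad s,t\in[0,T]. \tag{1}
$$
This is the forward SDE for $t\ge s$ and the backward SDE for $t\le s$.

**Theorem.** *Let $\|b\|<\infty$. There is a random field $X$ such that $X_{s,t}(x)$ is measurable for the completed $\sigma$-field generated by the increments of $W$ between $s$ and $t$, and the following hold.*

**(a)** *Almost surely, for all $s$ and $x$, the path $t\mapsto X_{s,t}(x)$ solves (1). It is the only continuous solution on any interval containing $s$.*

**(b)** *Almost surely, $X_{u,t}\circ X_{s,u}=X_{s,t}$ for all $s,u,t$, so that $X_{t,s}=X_{s,t}^{-1}$. The fields $X$ and $\nabla X$ are continuous in $(s,t,x)$. For every $\beta\in(0,\alpha)$, $\nabla X$ is locally $\beta$-Hölder in $x$, uniformly in $s,t$.*

**(c)** *For each $\beta\in(0,\alpha)$ there is $\theta>0$ with the following property. If $\|b\|,\|\tilde b\|\le M$, $p>0$, and $B$ is a translate of $[0,1]^d$, then the corresponding flows satisfy*
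$$
\mathbb E\sup_{s,t\in[0,T]}\|X_{s,t}-\tilde X_{s,t}\|_{C^{1,\beta}(B)}^p\le C\,\varepsilon(b,\tilde b)^{\theta p},\qquad C=C(d,T,\alpha,\beta,M,p).
$$

This contains Ørke's main theorem [Ø, Theorem 1.1], which assumes $b\in L^q_tC^\alpha_x$ with $q\ge2$. Since $L^q(0,T)\subset L^2(0,T)$, parts (a) and (b) give the unique strong forward and backward solutions and the mutually inverse flows of $C^{1,\beta}$ diffeomorphisms. As in Kunita's definition [K], which [Ø] follows, Hölder continuity is local. Section 5 shows that it cannot be global.

For the stability assertions, let $b^n\to b$ in $L^q_tC^{\alpha'}_x$ and apply (c) with $\min(\alpha,\alpha')$ in place of $\alpha$. By (a), the flows do not depend on the exponent used. Since $C$ is independent of $B$ and both orders of $s,t$ are allowed, all four limits in [Ø, Theorem 1.1] follow. We do not revisit the applications to transport and continuity equations that [Ø] derives from this theorem.

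### Previous proofs

There are two established routes.

1. **Zvonkin's transformation** [Z]. Flandoli, Gubinelli and Priola [FGP] treated $q=\infty$. Wei, Duan, Gao and Lv [WDGL] treated $q>2/\alpha$, and Ørke treated $q\ge2$. Wei, Hu and Yuan [WHY] treated $2/(1+\alpha)<q<2$ and allowed growing drifts, with stability under mollification when $q>4/(2+\alpha)$. This route needs second-order regularity for a parabolic equation with rough drift, and then the theory of flows with multiplicative noise. Ørke's proof also uses the Hadamard and Yamada–Watanabe theorems and a separate stability analysis of the transformed equation.

2. **Sewing and Young equations.** Galeati and Gerencsér [GG] obtain flows of diffeomorphisms for $q>2/(1+\alpha)$, as part of a theory for fractional noise. They use new stochastic sewing lemmas to prove exponential moment bounds for a variation norm of $\int\nabla b_r(X_r)\,dr$. They then solve the linearised equation as a Young equation.

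### What is new

The contribution is the proof. We never estimate $\int\nabla b_r(X_r)\,dr$. Instead we keep $\nabla b_r(X_r)$ multiplied by the Jacobian. The product is the derivative of $x\mapsto b_r(X_r(x))$, so Bismut's formula for the flow itself removes the derivative from $b$. This gives closed inequalities for the Jacobian (Proposition 3). Stability of the Jacobian then follows by interpolation, and invertibility by time reversal. To my knowledge this argument is new.

The ingredients are known, and we prove each in the form needed. The formula is due to Bismut [B] and Elworthy–Li [EL]. Lemma 1 is an elementary case of the dyadic argument behind Lê's stochastic sewing lemma [L], with time measured by a control as in [GG]. The final uniqueness argument follows Shaposhnikov's approach [S] to Davie's theorem [D].

### Standard tools

Write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, with $p\ge2$. Matrices carry the operator norm. We use ODE theory for smooth coefficients, the Itô isometry, Girsanov's theorem for bounded integrands, and two textbook inequalities.

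* **Burkholder.** Martingale differences $D_1,\dots,D_N$ satisfy $\|\sum D_i\|_p\le C\sqrt N\max_i\|D_i\|_p$.

* **Kolmogorov** (see [K, §1.4]). Give $Q=[0,T]^2\times B$ the metric
$$\rho(z,z')=|s-s'|^{1/4}+|t-t'|^{1/4}+|x-x'|,\qquad z=(s,t,x).$$
Let $D$ be a continuous random field on $Q$ with $\|D(z)\|_p\le K$ and $\|D(z)-D(z')\|_p\le K\rho(z,z')^{\beta'}$. If $0<\beta<\beta'-(d+8)/p$, then the $\beta$-Hölder norm of $D$ on $(Q,\rho)$ has $L^p$ norm at most $CK$.

## 2. Two lemmas

Fix $0<\beta<\alpha$ and set
$$
\gamma=\frac{\alpha+\beta}2,\qquad \kappa=\frac{1+\alpha-\gamma}{2}>\frac12,\qquad w(s,t)=\int_s^t(1+h(r)^2)\,dr .
$$
Assume $\|b\|\le M$, so that $t-s\le w(s,t)\le T+M^2$ for $s\le t$. Constants $C$ depend only on $d,T,\alpha,\beta,M,p$. Let $\mathbb E_u$ be conditional expectation given $\mathcal F_u=\sigma(W_r:r\le u)$.

Call $b$ *smooth* if it is $C^2$ in $x$ and $b,\nabla b,\nabla^2b$ are bounded. **In Sections 2 and 3, $b$ is smooth.** Then (1) is an ODE for $X-W$, and (a) and (b) are classical. The Jacobian $J_{s,t}=\nabla X_{s,t}$ satisfies
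$$
J_{s,t}=I+\int_s^t\nabla b_r(X_{s,r})J_{s,r}\,dr,\qquad J_{s,t}=J_{u,t}(X_{s,u})\,J_{s,u}. \tag{2}
$$
It is bounded and Lipschitz in $(t,x)$, with deterministic constants. These constants depend on the derivatives of $b$, and we use them only qualitatively. By (1) and Cauchy–Schwarz,
$$
\|X_{s,t}(x)-X_{s,t'}(x)\|_p\le C|t-t'|^{1/2}. \tag{3}
$$

For a random field $F$ on $\mathbb R^d$ write
$$
[F]_{0,p}=\sup_x\|F(x)\|_p,\qquad [F]_{\gamma,p}=\sup_{x\neq y}\frac{\|F(x)-F(y)\|_p}{|x-y|^\gamma},
$$
and omit $p$ when $F$ is deterministic. Integrating along a segment gives
$$
\|X_{s,t}(x)-X_{s,t}(y)\|_p\le [J_{s,t}]_{0,p}\,|x-y|. \tag{4}
$$

The first lemma says that a Lipschitz process is controlled by its conditional increments.

**Lemma 1.** *Let $A$ be an adapted $d\times d$ matrix process on $[s,t]$, Lipschitz with some deterministic constant. Suppose that*
$$\|\mathbb E_u(A_v-A_u)\|_p\le\Gamma\, w(u,v)^\kappa\qquad\text{for all } s\le u\le v\le t.$$
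*Then $\|A_t-A_s\|_p\le C\,\Gamma\, w(s,t)^\kappa$.*

*Proof.* Cut $[s,t]$ into $2^n$ intervals $[u,v]$ of equal $w$-length, and let $S_n=\sum_{[u,v]}\mathbb E_u(A_v-A_u)$. Then $A_t-A_s-S_n$ is a sum of $2^n$ martingale differences of size $O(2^{-n})$. By Burkholder's inequality it tends to $0$ in $L^p$.

An interval $[u,v]$ with $w$-midpoint $c$ contributes $Y-\mathbb E_uY$ to $S_{n+1}-S_n$, where $Y=\mathbb E_c(A_v-A_c)$. These contributions are again martingale differences, so
$$
\|S_{n+1}-S_n\|_p\le C\,2^{n/2}\,\Gamma\,\big(2^{-n}w(s,t)\big)^\kappa .
$$
Sum over $n$, using $\kappa>1/2$, and add $\|S_0\|_p\le\Gamma w(s,t)^\kappa$. ∎

The second lemma estimates the mean $m_{s,t}(x)=\mathbb EJ_{s,t}(x)-I$.

**Lemma 2.** *Let $s\le t$, $L=\sup_{r\in[s,t]}[J_{s,r}]_{0,2}$ and $H=\sup_{r\in[s,t]}[J_{s,r}]_{\gamma,2}$. Then*
$$
[m_{s,t}]_0\le CL\,w(s,t)^\kappa,\qquad [m_{s,t}]_\gamma\le C(L^2+H)\,w(s,t)^\kappa .
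$$

*Proof.* Fix a unit vector $e$. For $r\in(s,t]$ put
$$
\tau=r-s,\qquad N_r(x)=\int_s^r J_{s,u}(x)e\cdot dW_u,\qquad g_r(x)=b_r(X_{s,r}(x))-b_r(x).
$$

We first derive Bismut's formula. Fix $x$, and let $X^\lambda$ solve (1) with $W$ replaced by $W+\lambda\int_s^{\cdot}J_{s,u}e\,du$. The derivative $Y=\partial_\lambda X^\lambda|_{\lambda=0}$ solves $\dot Y=\nabla b(X)Y+Je$ with $Y_s=0$. Hence $Y_r=\tau J_{s,r}e$. By Girsanov's theorem,
$$\mathbb E\Big[b_r(X^\lambda_{s,r})\exp\big(-\lambda N_r-\tfrac12\lambda^2\langle N\rangle_r\big)\Big]$$
does not depend on $\lambda$. We may differentiate at $\lambda=0$ because $b$, $\nabla b$, $J$ and $\partial_\lambda X^\lambda$ are bounded. Since $\mathbb EN_r=0$, this gives
$$
\tau\,\mathbb E[\nabla b_r(X_{s,r})J_{s,r}e]=\mathbb E[b_r(X_{s,r})N_r]=\mathbb E[g_rN_r].
$$
So by (2),
$$
m_{s,t}(x)e=\int_s^t\mathbb E[g_r(x)N_r(x)]\,\frac{dr}{\tau}. \tag{5}
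$$

The Itô isometry gives
$$[N_r]_{0,2}\le L\tau^{1/2},\qquad [N_r]_{\gamma,2}\le H\tau^{1/2}.$$
By (3), $\|g_r(x)\|_2\le Ch(r)\tau^{\alpha/2}$. By (4) and $L\ge1$, $\|g_r(x)-g_r(y)\|_2\le 2Lh(r)|x-y|^\alpha$. Since $\min(\tau^{1/2},|x-y|)^\alpha\le\tau^{\kappa-1/2}|x-y|^\gamma$, we get
$$
[g_r]_{0,2}\le Ch(r)\tau^{\kappa-1/2},\qquad [g_r]_{\gamma,2}\le CLh(r)\tau^{\kappa-1/2}.
$$
Apply Cauchy–Schwarz to the expectation in (5) and to its increments in $x$. This bounds $[m_{s,t}]_0$ and $[m_{s,t}]_\gamma$ by $CL$ and $C(L^2+H)$, respectively, times
$$
\int_s^th(r)(r-s)^{\kappa-1}dr\le C\,w(s,t)^{1/2}(t-s)^{\kappa-1/2}\le C\,w(s,t)^\kappa. \tag{6}
$$
∎

## 3. The Jacobian estimate

**Proposition 3.** *For all $p\ge2$ and $s,t\in[0,T]$, we have $[J_{s,t}]_{0,p}+[J_{s,t}]_{\gamma,p}\le C$.*

*Proof.* The field $X_{T-s,T-t}$ solves (1) for the drift $-b_{T-r}$ and the Brownian motion $W_{T-r}-W_T$. By this time reversal, it suffices to treat $s\le t$.

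Let $s\le u$, and let $F$ be a continuous matrix field independent of $\mathcal F_u$. Conditioning on $\mathcal F_u$ gives
$$
[F(X_{s,u})J_{s,u}]_{0,p}\le[F]_{0,p}\,[J_{s,u}]_{0,p}. \tag{7}
$$
Using also (4) and Cauchy–Schwarz,
$$
[F(X_{s,u})J_{s,u}]_{\gamma,p}\le[F]_{0,p}\,[J_{s,u}]_{\gamma,p}+[F]_{\gamma,p}\,[J_{s,u}]_{0,2p}^{1+\gamma}. \tag{8}
$$
We use these bounds in two ways. With $F=J_{u,t}$ they apply to the chain rule in (2). With $F=m_{u,v}$ they apply to its consequence
$$
\mathbb E_u(J_{s,v}-J_{s,u})=m_{u,v}(X_{s,u})\,J_{s,u},\qquad s\le u\le v. \tag{9}
$$

Let $L(\delta)$ and $H(\delta)$ be the suprema of $[J_{s,t}]_{0,p}$ and $[J_{s,t}]_{\gamma,p}$ over all $s\le t$ with $w(s,t)\le\delta$. Because $b$ is smooth, both are finite, and $L(\delta)\to1$ as $\delta\to0$.

*The bound on $L$.* Let $w(s,t)\le\delta$. By (9), (7) and Lemma 2, the process $A_u=J_{s,u}(x)$ satisfies the hypothesis of Lemma 1 with $\Gamma=CL(\delta)^2$. Also $A_s=I$. This gives the first inequality below. The second is the chain rule at the $w$-midpoint, with (7):
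$$
L(\delta)\le1+C_1L(\delta)^2\delta^\kappa,\qquad L(2\delta)\le L(\delta)^2 .
$$
Define $\delta_0$ by $16C_1\delta_0^\kappa=1$. If $\delta\le\delta_0$ and $L(\delta/2)\le2$, the second inequality gives $L(\delta)\le4$, and the first improves this to $L(\delta)\le2$. Starting from $2^{-n}\delta_0$ with $n$ large, induction gives $L(\delta_0)\le2$. A bounded number of doublings then gives $L(T+M^2)\le C$. This holds for every $p$, and so also for $2p$.

*The bound on $H$.* Again let $w(s,t)\le\delta$. By (9), (8) and Lemma 2, the process $A_u=J_{s,u}(x)-J_{s,u}(y)$ satisfies the hypothesis of Lemma 1 with $\Gamma=C(1+H(\delta))|x-y|^\gamma$. Also $A_s=0$. Together with the chain rule and (8), this gives
$$
H(\delta)\le C_2(1+H(\delta))\,\delta^\kappa,\qquad H(2\delta)\le CH(\delta).
$$
Thus $H(\delta_1)\le1$ when $2C_2\delta_1^\kappa=1$. A bounded number of doublings gives $H(T+M^2)\le C$. ∎

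## 4. Proof of the theorem

**Step 1: (c) for smooth drifts.** Let $b,\tilde b$ be smooth with norms at most $M$, and write $\varepsilon=\varepsilon(b,\tilde b)$. We claim that
$$
[X_{s,t}-\tilde X_{s',t'}]_{0,p}\le C\eta,\qquad \eta:=\varepsilon+|s-s'|^{1/2}+|t-t'|^{1/2}. \tag{10}
$$
We change one parameter at a time.

* *The final time.* This is (3).
* *The initial time.* If $s\le s'\le t$, write $X_{s,t}(x)=X_{s',t}(X_{s,s'}(x))$ and condition on $\mathcal F_{s'}$. By (4), Proposition 3 and (3),
$$\|X_{s,t}(x)-X_{s',t}(x)\|_p\le C\|X_{s,s'}(x)-x\|_p\le C|s-s'|^{1/2}.$$
The case $t\le s\le s'$ follows by time reversal. If $s\le t\le s'$, both terms are within $C|s-s'|^{1/2}$ of $x$ in $L^p$, by (3).
* *The drift.* By time reversal assume $s\le t$. Let $X^\lambda$ now be the flow of $b+\lambda(\tilde b-b)$, for $0\le\lambda\le1$. Variation of constants gives
$$\partial_\lambda X^\lambda_{s,t}=\int_s^tJ^\lambda_{r,t}(X^\lambda_{s,r})\,(\tilde b_r-b_r)(X^\lambda_{s,r})\,dr .$$
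Since $J^\lambda_{r,t}$ is independent of $\mathcal F_r$, Proposition 3 bounds this by $C\varepsilon$ in $L^p$. Integrate over $\lambda$.

This proves (10). Next, for a $C^1$ field $F$, comparing partial derivatives with difference quotients of step $\ell>0$ gives
$$
[\nabla F]_{0,p}\le C\big(\ell^{-1}[F]_{0,p}+\ell^\gamma[\nabla F]_{\gamma,p}\big).
$$
Take $F=X_{s,t}-\tilde X_{s',t'}$ and $\ell=\eta^{1/2}$. Since $\eta\le C$, (10) and Proposition 3 give $[\nabla F]_{0,p}\le C\eta^{\gamma/2}$. Increments in $x$ are controlled by (4) and Proposition 3. Hence $\Phi=(X,J)$ and $\tilde\Phi=(\tilde X,\tilde J)$ satisfy
$$
\|\Phi(z)-\tilde\Phi(z')\|_p\le C\big(\varepsilon^{1/2}+\rho(z,z')\big)^\gamma,\qquad z,z'\in Q .
$$

Let $D=\Phi-\tilde\Phi$ and $\theta=(\gamma-\beta)/4$. Use the last bound first with $z=z'$, and then with equal drifts. We obtain $\|D(z)\|_p\le C\varepsilon^{\gamma/2}\le C\varepsilon^\theta$ and
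$$
\|D(z)-D(z')\|_p\le C\min\big(\varepsilon^{1/2},\rho(z,z')\big)^\gamma\le C\varepsilon^\theta\rho(z,z')^{\beta+2\theta}.
$$
Kolmogorov's inequality gives (c) for large $p$. Jensen's inequality then gives it for all $p>0$.

**Step 2: passage to the limit.** Now assume only $\|b\|\le M$. Let $b^n_t$ be the spatial mollification of $b_t$ at scale $1/n$ if $h(t)\le n$, and $0$ otherwise. Then $b^n$ is smooth, $\|b^n\|\le M$, and $\varepsilon(b^n,b)\to0$ by dominated convergence. Pass to a subsequence with $\varepsilon(b^n,b)\le2^{-n}$. By Step 1,
$$
\mathbb E\sum_n\sup_{s,t}\|X^{n+1}_{s,t}-X^n_{s,t}\|_{C^{1,\beta}(B)}<\infty .
$$
Apply this to countably many cubes $B$ and exponents $\beta\uparrow\alpha$. Outside one null set, $X^n_{s,t}$ converges in $C^{1,\beta}_{\rm loc}$ for every $\beta<\alpha$, uniformly in $s,t$.

The limit $X$ inherits the measurability, the regularity and the composition rule, which proves (b). It satisfies (1), because
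$$|b^n_r(X^n_{s,r})-b_r(X_{s,r})|\le\sup|b_r^n-b_r|+h(r)|X^n_{s,r}-X_{s,r}|^\alpha .$$
Approximating both $b$ and $\tilde b$ in this way, Fatou's lemma extends (c) to all drifts of norm at most $M$.

**Step 3: uniqueness.** Fix $\omega$ outside the null set. Let $y$ be a continuous solution of (1) on a compact interval containing $s$, with $y_s=x$. For $u<v$ in that interval put $a=\int_u^vh$. The equation gives $|y_r-X_{u,r}(y_u)|\le2a$ for $r\in[u,v]$. Using the equation once more,
$$
|y_v-X_{u,v}(y_u)|\le a\,(2a)^\alpha .
$$
Set $\xi_t=X_{t,s}(y_t)$. By (b), the maps $X_{v,s}$ are locally Lipschitz, uniformly in $v$. So, with $K$ independent of $u$ and $v$,
$$
|\xi_v-\xi_u|=\big|X_{v,s}(y_v)-X_{v,s}(X_{u,v}(y_u))\big|\le K\Big(\int_u^vh\Big)^{1+\alpha}.
$$
Summing over partitions with mesh tending to $0$ shows that $\xi$ is constant. Hence $\xi_t=x$, that is, $y_t=X_{s,t}(x)$. This proves (a) and completes the proof of the theorem. ∎

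## 5. Two complements

Neither is needed above.

**Time integrability below 2.** Let $2/(1+\alpha)<q<2$. The theorem remains true with $\|b\|=\|h\|_{L^q}$ and $0<\beta<1+\alpha-2/q$, with $\theta$ and $C$ depending also on $q$. This is the range of $q$ in [GG], with the Hölder exponent of [WHY]. Choose $\gamma\in(\beta,1+\alpha-2/q)$, so that $\kappa>1/q$, and let $w(s,t)=\int_s^t(1+h^q)$. The proof changes in three places.

1. In (6), Hölder's inequality gives $Cw(s,t)^{1/q}(t-s)^{\kappa-1/q}\le Cw(s,t)^\kappa$.
2. The time exponent in (3) and (10) becomes $1-1/q$. In $\rho$, use half of this exponent in place of $1/4$. This only changes how large $p$ must be in Kolmogorov's inequality.
3. In Lemma 2, take $g_r(x)=b_r(X_{s,r}(x))-b_r(\mathbb EX_{s,r}(x))$. Let $X'$ be an independent copy of $X$ and put $\sigma=\sup_{u\in[s,r]}\|X_{s,u}(x)-X'_{s,u}(x)\|_2$. By (1), $\sigma\le C\tau^{1/2}+M\tau^{1-1/q}\sigma^\alpha$. Since $1-1/q>(1-\alpha)/2$, this forces $\sigma\le C\tau^{1/2}$. Hence $\|g_r(x)\|_2\le Ch(r)\tau^{\alpha/2}$, as before. The bound on $g_r(x)-g_r(y)$ again follows from (4).

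**The Hölder continuity in (b) cannot be global.** Let $\mathcal K\subset C[0,T]$ be compact, with positive Wiener measure and all its paths bounded by $R$. Let $\chi\in C_c^\infty(\mathbb R)$ equal $1$ on $[-R-4,R+4]$. For each $n\ge1$ and each $\varphi$ in a finite $1/n$-net of $\mathcal K$, form
$$n^{-1}\chi(x)\sin\big(n(x-\varphi_t)\big).$$
Let $f_t(x)$ be the sum of spatial translates of these functions with disjoint supports. Their $C^\alpha$ norms are $O(n^{\alpha-1})$, so $f\in C([0,T];C^\alpha)$.

Take $d=2$ and $b_t(x)=(0,f_t(x_1))$. If $W^1\in\mathcal K$, then for each $n$ some $\varphi$ in the net is within $1/n$ of $W^1$. At displacement $x\in[0,\pi]$ from the centre of the corresponding translate,
$$\partial_1X^2_{0,T}=\int_0^T\cos\big(nx+n(W^1_r-\varphi_r)\big)\,dr .$$
This is at least $T\cos1$ at $x=0$ and at most $-T\cos 1$ at $x=\pi/n$. So with positive probability $\nabla X_{0,T}$ is not uniformly continuous.

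## References

[B] J.-M. Bismut, *Large Deviations and the Malliavin Calculus*, Birkhäuser, 1984.

[D] A. M. Davie, Uniqueness of solutions of stochastic differential equations, *Int. Math. Res. Not.* (2007).

[EL] K. D. Elworthy and X.-M. Li, Formulae for the derivatives of heat semigroups, *J. Funct. Anal.* 125 (1994), 252–286.

[FGP] F. Flandoli, M. Gubinelli and E. Priola, Well-posedness of the transport equation by stochastic perturbation, *Invent. Math.* 180 (2010), 1–53.

[GG] L. Galeati and M. Gerencsér, Solution theory of fractional SDEs in complete subcritical regimes, *Forum Math. Sigma* 13 (2025); arXiv:2207.03475.

[K] H. Kunita, *Stochastic Flows and Stochastic Differential Equations*, Cambridge University Press, 1990.

[L] K. Lê, A stochastic sewing lemma and applications, *Electron. J. Probab.* 25 (2020).

[Ø] M. C. Ørke, Stochastic flows for Hölder drifts and transport/continuity equations with noise, arXiv:2501.01759.

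[S] A. V. Shaposhnikov, Some remarks on Davie's uniqueness theorem, *Proc. Edinb. Math. Soc.* 59 (2016), 1019–1035; correction, arXiv:1703.06598.

[WDGL] J. Wei, J. Duan, H. Gao and G. Lv, Strong solution for stochastic transport equations with irregular drift: existence and non-existence, arXiv:1711.05072.

[WHY] J. Wei, J. Hu and C. Yuan, Stochastic equations with low regularity growing drifts, arXiv:2310.00421.

[Z] A. K. Zvonkin, A transformation of the phase space of a diffusion process that removes the drift, *Math. USSR-Sb.* 22 (1974), 129–149.
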